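\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[Small switching components]{Small switching components and affinely regular polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two different $n$-point sets in the plane can have the same X-rays in $m$ directions only if $n\ge m$, and regular polygons give equality. We prove an inverse theorem for the range $n\le Km$, with $K$ fixed and $m$ large: the difference of the two sets is a combination of boundedly many polygons inscribed in homothetic ellipses, and all but boundedly many of the directions come from one affinely regular polygon. For directions that do not all come from such a polygon, we deduce that the least possible $n$ is exactly $2m-4$ or $2m-3$, according to the parity of $m$. The previous lower bound was $m+\frac12\sqrt m-O(1)$. In dimension $d$ we find the exact minimum for real directions, and prove a lower bound of order $m^d$ for lattice directions in general position.
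\end{abstract}

\maketitle

\section{Introduction}
Let $U$ be a set of $m$ directions in $\R^d$. The \emph{X-ray} of a finite set $A\subset\R^d$ in a direction $u$ records the number of points of $A$ on each line parallel to $u$. Two sets $A\neq B$ with the same X-rays in every direction of $U$ form a \emph{switching component}. They have the same cardinality, and we write $n(U)$ for the least value this cardinality can take. Thus the X-rays in $U$ determine every set of fewer than $n(U)$ points. R\'enyi \cite{Renyi} and Heppes \cite{Heppes} showed that $n(U)\ge m$.

It is natural to allow weights. A \emph{ghost} for $U$ is a non-zero, finitely supported function $\mu\colon\R^d\to\C$ whose sum along every line parallel to a direction of $U$ vanishes. A switching component gives the ghost $1_A-1_B$.

The basic example is a regular $2h$-gon with alternating signs on its vertices. It is a ghost for the $h$ directions of its sides. Call a set of directions in the plane \emph{regular of order $h$} if an invertible linear map carries it into this set of $h$ directions, and \emph{regular} if this holds for some $h$. Such a set has $n(U)\le h$, so R\'enyi's bound is attained. At the other extreme, $n(U)\ge 2^{cm/\log m}$ for almost all $U$ \cite{MPS}.

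To what extent are polygons responsible for all small switching components? Bianchi and Longinetti \cite[Proposition 3]{BL} proved that in their absence $n(U)$ must exceed $m$, by an amount $\frac12\sqrt m-O(1)$; see also \cite[Section 1]{Alpers}. We answer the question for every size that is linear in $m$. The following statement is contained in Theorem \ref{thm:structure}.

\begin{theorem}\label{thm:introA}
Fix $K$, and let $m$ be large in terms of $K$. A ghost for $m$ directions in $\R^2$ that is supported on at most $Km$ points is a sum of $k\le K$ functions supported on homothetic ellipses. Each summand is a ghost for a regular set that contains all but at most $k-1$ of the directions.
\end{theorem}

\noindent A ghost on one ellipse is a linear combination of polygons with alternating signs (Lemma \ref{lem:circle}). The theorem therefore says that $n(U)=O(m)$ exactly when $U$ is, up to $O(1)$ directions, regular of order $O(m)$. It also gives the true size of the gap found by Bianchi and Longinetti, as we show in Section \ref{sec:gap}.

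\begin{theorem}\label{thm:introB}
For all sufficiently large $m$, the minimum of $n(U)$ over the sets $U$ of $m$ directions in $\R^2$ that are not regular is $2m-4$ if $m$ is odd, and $2m-3$ if $m$ is even.
\end{theorem}

Section \ref{sec:higher}, which uses only Lemma \ref{lem:moments} from the earlier sections, concerns higher dimensions. Alpers and Larman \cite{AL} introduced the minimum $\psi_{\R^d}(m)$ of $n(U)$ over all sets of $m$ directions spanning $\R^d$, and its analogue for lattices. They determined $\psi_{\R^2}$ and gave bounds in the other cases. Let $b(U)$ be the number of $d$-element subsets of $U$ that span $\R^d$. Theorems \ref{thm:real} and \ref{thm:lattice} give the following.

\begin{theorem}\label{thm:introC}
Let $m\ge d\ge 2$.
\begin{enumerate}
\item $\psi_{\R^d}(m)=2^{d-2}(m-d+2)$.
\item There is $c_d>0$ such that $n(U)\ge c_d\,b(U)$ for every set $U$ of rational directions in $\R^d$.
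\end{enumerate}
\end{theorem}

\noindent By (2), an $n$-point set in $\Z^d$ is determined by its X-rays in any $C_dn^{1/d}$ lattice directions of which every $d$ are linearly independent.

The closest recent work is that of Alpers \cite{Alpers}, who proved $n(U)\ge m^2/9-O(m\log m)$ for rational directions. This is the case $d=2$ of Theorem \ref{thm:introC}(2), with a better constant. Our proof of (2) extends his $2$-adic method to several variables. That method depends on the arithmetic of the directions, and Theorems \ref{thm:introA} and \ref{thm:introB} require a different one. We first place the ghost on a curve of bounded degree, then find a group law on the curve, and finally a finite subgroup. This plan is modelled on the work of Green and Tao on ordinary lines \cite{GT}. Its main inputs are the vanishing of moments observed by Alpers and Tijdeman \cite{AT}, a theorem of Elekes--Szab\'o type \cite{ES,RSZ}, and the bound of Beukers and Smyth \cite{BS} for torsion points on curves. Equations in roots of unity were used earlier in discrete tomography by Gardner and Gritzmann \cite{GG}.

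Here is a small instance of the extremal configuration in Theorem \ref{thm:introB}. Inscribe two squares in a circle, at a generic angle to each other, and give their vertices the signs $+$ and $-$ respectively. This is a ghost for four directions. Subtract from it its translate by a side of the positive square. Two pairs of points cancel, and there remain two sets of $6=2\cdot5-4$ points with equal X-rays in five directions.

Several questions are left open. We have not computed how large $m$ must be in Theorem \ref{thm:introB}. The formula agrees with the minimum $10$ recently found for seven lattice directions \cite{Seven}, and it may hold for all $m\ge5$. We also do not know whether all but $O(n(U)/m)$ directions of $U$ form a regular set when $n(U)/m$ is unbounded. Finally, we do not determine the order of growth for lattices. The direction sets constructed in \cite[Section 3]{AL} have $n(U)=O(m^{d+1+\varepsilon})$. They are represented by vectors in a cube of side $O(m^{1/d})$, so a hyperplane contains $o(m)$ of them and $b(U)\sim\binom md$. For these sets Theorem \ref{thm:introC} places the exponent between $d$ and $d+1$.

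\bigskip

\noindent\textbf{Notation and terminology.} A direction is a line through the origin. For a function $f$, we write $\|f\|$ for the number of points in its support, and $(\tau_wf)(x)=f(x-w)$. Given a ghost $\mu$, we put $S=\supp\mu$ and $N=|S|$. A \emph{partner} of $p\in S$ in the direction $u$ is a point $q\in S\setminus\{p\}$ with $q-p\in u$. Every point of $S$ has a partner in every direction of $U$, and hence $N\ge m+1$. Translations count as homotheties. Curves are complex and affine unless stated otherwise.

\section{The curve carrying a ghost}
In this section we show that a small planar ghost lies on a curve of small degree, and we describe the ghosts that lie on a single ellipse.

\subsection{Vanishing of moments.}
The first lemma is essentially \cite[Theorem 8]{AT}.

\begin{lemma}\label{lem:moments}
Let $\mu$ be a ghost in $\R^d$ for the directions spanned by pairwise non-parallel vectors $v_1,\dots,v_m$. For every $r\ge0$, the form
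\[ M_r(\xi)=\sum_{s\in S}\mu(s)\langle s,\xi\rangle^r \]
is divisible by $\prod_j\langle v_j,\xi\rangle$. In particular, $\sum_s\mu(s)P(s)=0$ for every polynomial $P$ of degree less than $m$.
\end{lemma}
\begin{proof}
If $\langle v_j,\xi\rangle=0$, then $s\mapsto\langle s,\xi\rangle^r$ is constant on lines parallel to $v_j$, so $M_r(\xi)=0$. This gives the divisibility, and hence $M_r=0$ for $r<m$. The coefficients of $M_r$ are non-zero multiples of the moments of degree $r$.
\end{proof}

\subsection{A curve of small degree.}
From here until Section \ref{sec:higher} we work in the plane. The next lemma is of a type familiar from the Cayley--Bacharach theory; compare \cite{EP}. We use one classical fact (see \cite{EGH}): the intersection of two plane curves of degrees $a,b$ without common component imposes independent conditions on polynomials of degree at most $a+b-2$.

\begin{lemma}\label{lem:curve}
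If $\mu$ is a ghost for $m$ directions and $N\le m^2/8$, then $S$ lies on a curve of degree at most $4N/m$.
\end{lemma}
\begin{proof}
Put $t=\lfloor(m-1)/2\rfloor$, and let $I$ be the space of polynomials of degree at most $t$ that vanish on $S$. It is non-zero, since $\binom{t+2}2>m^2/8$. Let $G$ be the greatest common divisor of its elements, and let $e=\deg G\le t$. As $I$ has codimension at most $N$,
\[ N\ge\binom{t+2}2-\binom{t-e+2}2=\frac{e(2t-e+3)}2\ge\frac{em}4. \]

It remains to show that $G$ vanishes on $S$. There are coprime polynomials $P_1,P_2$ with $GP_1,GP_2\in I$. Indeed, once $P_1$ is chosen, $P_2$ only has to avoid finitely many proper subspaces. Both polynomials vanish on $S'=\{s\in S:G(s)\ne0\}$. Suppose $p\in S'$. By the fact recalled above, some polynomial $P$ of degree at most $2(t-e)$ vanishes on $S'\setminus\{p\}$ but not at $p$. Since $\deg GP\le2t<m$, Lemma \ref{lem:moments} gives $\mu(p)G(p)P(p)=0$, a contradiction.
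\end{proof}

Let $\Gamma$ be a curve of least degree containing $S$. Write $e$ for its degree and $C_1,\dots,C_k$ for its irreducible components. Call a point of $S\cap C_i$ \emph{private} if it lies on no other component.

\begin{lemma}\label{lem:private}
Suppose $e\le m$. Each $C_i$ has at least $m-e+2$ private points. If $C_i$ is a conic, it has at least $2(m-e+2)$.
\end{lemma}
\begin{proof}
Let $G_i$ be the product of the equations of the other components. The support of $G_i\mu$ is the set of private points of $C_i$, and it is non-empty by the minimality of $\Gamma$. By Lemma \ref{lem:moments}, $G_i\mu$ annihilates all polynomials of degree at most $r=m-1-e+\deg C_i$. So $r$ lines cannot cover all private points except one while missing that one. Such lines exist for any set of at most $r+1$ points. They also exist for any set of at most $2r+1$ points on an irreducible conic, since no three of these are collinear. The number of private points is therefore at least $r+2$, and at least $2r+2$ for a conic.
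\end{proof}

\subsection{Ghosts on a conic.}\label{sec:conic}
Let $C$ be the set of real points of an ellipse, a hyperbola or a parabola. For a direction $u$ that is not a point at infinity of $C$, let $\sigma_u$ be the involution exchanging the two points of $C$ on each line parallel to $u$. It fixes the points of tangency. A function $\nu$ on $C$ has vanishing line sums in the direction $u$ if and only if
\begin{equation}\label{eq:anti}
\nu+\nu\circ\sigma_u=0.
\end{equation}

After an affine change of coordinates, $C$ is the unit circle in $\C$, the hyperbola $\{(x,1/x)\}$, or the parabola $\{(x,x^2)\}$. This identifies $C$ with the abelian group $S^1$, $\R^\times$ or $\R$. Writing the group additively, we have
\[ \sigma_u(x)=a_u-x, \]
and the element $a_u$ determines $u$. On the unit circle, in multiplicative notation, $\sigma_u(x)=a_u/x$ is an orthogonal reflection, and
\begin{equation}\label{eq:mobius}
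a_u=-\frac{w_1+iw_2}{w_1-iw_2}\qquad\text{for } u=\R\cdot(w_1,w_2).
\end{equation}
Thus for an ellipse, $u\mapsto a_u$ extends to a projective coordinate on the complex line at infinity, with its zero and pole at the two points at infinity of the ellipse.

\begin{lemma}\label{lem:circle}
Let $C$ be a circle and let $U$ be a set of at least two directions.
\begin{enumerate}
\item Suppose the reflections $\sigma_u$, $u\in U$, preserve a non-empty finite subset of $C$. Then they generate a dihedral group of order $2h$ with $h\ge|U|$, and $U$ is regular of order $h$.
\item This is the case if $C$ carries a ghost $\nu$ for $U$. The support of $\nu$ is then a union of orbits of size $2h$. Each orbit consists of two regular $h$-gons, on which $\nu$ takes opposite constant values.
\end{enumerate}
\end{lemma}
\begin{proof}
Rotations act freely on $C$, so those in the group form a finite cyclic group, of order $h$ say. The group has $h$ reflections, and their mirrors are spaced at angles $\pi/h$. This proves (1). For (2), equation \eqref{eq:anti} gives $\nu\circ g=\det(g)\nu$ for every $g$ in the group. In particular $\nu$ vanishes on the mirrors.
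\end{proof}

\section{A structure theorem for small ghosts}\label{sec:structure}
In this section we prove Theorem \ref{thm:introA} in the following precise form.

\begin{theorem}\label{thm:structure}
For every $K\ge1$ there is $m_0$ with the following property. Let $U$ be a set of $m\ge m_0$ directions in $\R^2$, and let $\mu$ be a ghost for $U$ with $N\le Km$. Then
\[ \mu=\mu_1+\dots+\mu_k,\qquad k\le K,\qquad N\ge2k(m-2k+2), \]
where the $\mu_i$ are non-zero, finitely supported functions on distinct homothetic ellipses $C_i$. Let $U_i$ consist of those $u\in U$ for which no $C_j$ with $j\neq i$ is a translate of $C_i$ by a vector in $u$. Then $|U\setminus U_i|\le k-1$, the function $\mu_i$ is a ghost for $U_i$, and $U_i$ is regular of order at most $N/2$.
\end{theorem}

We record the consequence for $n(U)$ before turning to the proof.

\begin{corollary}\label{cor:linear}
Let $U^{(m)}$ be a sequence of sets of $m$ directions in $\R^2$. Then $n(U^{(m)})=O(m)$ if and only if $U^{(m)}$ is the union of a regular set of order $O(m)$ and $O(1)$ further directions.
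\end{corollary}
\begin{proof}
Necessity follows from the theorem. For sufficiency we use the usual \emph{doubling}. If $\mu$ is a ghost for $U$ with values in $\{0,\pm1\}$, and $w$ is a long vector in a direction $v$, then $\mu-\tau_w\mu$ is such a ghost for $U\cup\{v\}$, with twice as many points.
\end{proof}

The proof of Theorem \ref{thm:structure} has three stages. We show that $\Gamma$ is a union of conics (Lemma \ref{lem:conics}), then replace the restriction of $\mu$ to each conic by a periodic function (Lemma \ref{lem:periodic}), and finally control the directions lost in the second stage. For the rest of this section $K$ is fixed, $m$ is large, and implied constants depend only on $K$. By Lemma \ref{lem:curve}, $e\le4K$.

\subsection{Reduction to conics.}
We need the following result of Raz, Sharir and de Zeeuw \cite[Theorem 6.1]{RSZ}. They bound the number of collinear triples on three irreducible curves whose union is not a line or a cubic. We state the case in which the third curve is the line at infinity; a projective transformation puts it in their affine setting.

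\begin{theorem}\label{thm:RSZ}
Let $C,C'$ be irreducible curves of degree at most $e$, possibly equal, such that $C\cup C'$ has degree at least $3$. Let $T\subset C$ and $T'\subset C'$ be sets of at most $n$ points, and let $U$ be a set of at most $n$ directions. The number of triples $(p,q,u)\in T\times T'\times U$ with $0\ne q-p\in u$ is $O_e(n^{11/6})$.
\end{theorem}

Let $u\in U$, and let $q$ be a partner of $p\in S$ in the direction $u$. Call the triple $(p,q,u)$ \emph{bad} if there are components $C_i\ni p$ and $C_j\ni q$ for which $C_i\cup C_j$ has degree at least $3$. By Theorem \ref{thm:RSZ},
\begin{equation}\label{eq:bad}
\text{the number of bad triples is }O(m^{11/6}).
\end{equation}

\begin{lemma}\label{lem:conics}
Every component of $\Gamma$ is a real conic.
\end{lemma}
\begin{proof}
Each component contains at least $m/2$ points of $S$, by Lemma \ref{lem:private}. It shares them with its complex conjugate, so it is real by B\'ezout's theorem. On a component of degree at least $3$, each of these points gives a bad triple in each direction. This contradicts \eqref{eq:bad}.

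Suppose that some components are lines, and let $S_0$ be the set of points of $S$ on them. Put $M=\lfloor m/(16e^2)\rfloor\le|S_0|$. On each of these lines mark the first $M$ and the last $M$ points of $S$. At most $2eM$ points are marked.

Let $u\in U$ be parallel to none of the lines; there are at least $m/2$ such directions. Choose a linear form $\xi$ with kernel $u$, and select $M$ points of $S_0$ at which $\xi$ is largest, breaking ties arbitrarily. If $p$ is selected, fewer than $M$ points of $S_0$ have $\xi>\xi(p)$. Since $\xi$ is injective on each of the lines, $p$ is marked, and so is any partner of $p$ in the direction $u$ that belongs to $S_0$.

We have selected at least $mM/2$ pairs $(p,u)$. Two distinct points determine one direction, so at most $(2eM)^2\le mM/4$ of these pairs have a partner in $S_0$. Each remaining pair has a partner on a non-linear component, and gives a bad triple. There are then at least $mM/4$ bad triples, again contradicting \eqref{eq:bad}.
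\end{proof}

Thus $e=2k$, and Lemma \ref{lem:private} gives $N\ge2k(m-2k+2)\ge km$. In particular $k\le K$, and each conic has at least $m$ private points.

\subsection{A finite group on each conic.}
Put $\Delta=m^{11/12}$.

\begin{lemma}\label{lem:periodic}
Each $C_i$ is an ellipse. Moreover there are a set $V_i\subset U$, a finite subgroup $H_i$ of the group $C_i$, and a non-zero $H_i$-invariant function $\mu_i$ on $C_i$ such that:
\begin{enumerate}
\item $|U\setminus V_i|=O(\Delta)$, $|H_i|\ge m/2$, and the $a_u$ with $u\in V_i$ lie in one coset of $H_i$;
\item $\|\mu_i-\mu|_{C_i}\|=O(\Delta)$;
\item $\mu_i$ is a ghost for $V_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $C=C_i$ and $\nu=\mu|_C$, so that $m\le\|\nu\|\le Km$. We use the additive notation of Section \ref{sec:conic}, and discard the at most two directions that are points at infinity of $C$.

Suppose $\nu(x)+\nu(\sigma_ux)\neq0$. Then one of $x,\sigma_ux$ lies in $S$, and the line through $x$ in the direction $u$ contains a point of $S\setminus C$. This gives a bad triple, and each bad triple arises from at most two pairs $(x,u)$. By \eqref{eq:bad},
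\[ \sum_u\|\nu+\nu\circ\sigma_u\|=O(m^{11/6})=O(\Delta^2). \]
Hence the set $V$ of those $u$ with $\|\nu+\nu\circ\sigma_u\|\le\Delta$ omits only $O(\Delta)$ directions.

For $\rho\ge0$ let
\[ R_\rho=\{t\in C:\|\tau_t\nu-\nu\|\le\rho\}. \]
Then $R_\rho+R_{\rho'}\subset R_{\rho+\rho'}$. An element of $R_{m/2}$ is a difference of two points of $\supp\nu$ in at least $\|\nu\|/2$ ways. Therefore
\begin{equation}\label{eq:few}
|R_{m/2}|\le2\|\nu\|\le2Km.
\end{equation}
The composite $\sigma_u\sigma_{u'}$ is translation by $a_u-a_{u'}$. So the set $D=\{a_u-a_{u'}:u,u'\in V\}$ is contained in $R_{2\Delta}$. It is symmetric, contains $0$, and has at least $m/2$ elements.

Let $H$ be the group generated by $D$, and put $J=\lceil4K\rceil$. Suppose that some element of $H$ has word length at least $3J$ with respect to $D$. Then there are elements $t_0,\dots,t_J$ of word lengths $0,3,\dots,3J$. The sets $t_j+D$ are disjoint, and they lie in $R_{2(3J+1)\Delta}\subset R_{m/2}$. Their union has more than $2Km$ elements, contrary to \eqref{eq:few}. We conclude that
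\[ H\subset R_{6J\Delta}\subset R_{m/2}. \]
Thus $H$ is finite, of order at least $m/2$. Neither $\R$ nor $\R^\times$ has such a subgroup, so $C$ is an ellipse.

On each coset of $H$, let $\mu_i$ be constant and equal to a most frequent value of $\nu$ on that coset. For every $y$ in the coset, the number of its points $x$ with $\nu(x)\ne\mu_i(x)$ is at most the number with $\nu(x)\ne\nu(y)$. Averaging over $y$ and summing over the cosets gives
\[ \|\mu_i-\nu\|\le\frac1{|H|}\sum_{t\in H}\|\tau_t\nu-\nu\|\le6J\Delta. \]
This is (2), and it shows that $\mu_i\neq0$. For $u\in V$, the function $\mu_i+\mu_i\circ\sigma_u$ is $H$-invariant and is supported on at most $(12J+1)\Delta<|H|$ points. It therefore vanishes, which is (3). Take $V_i=V$ and $H_i=H$.
\end{proof}

These approximations add up exactly. The function $\mu-\sum_i\mu_i$ is supported on $O(\Delta)$ points, by (2) and because the ellipses have $O(1)$ intersection points. It has vanishing line sums in the $m-O(\Delta)$ directions of $\bigcap_iV_i$. A ghost has more points than directions, so
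\begin{equation}\label{eq:sum}
\mu=\mu_1+\dots+\mu_k.
\end{equation}

\subsection{The remaining directions.}
Call a point of $(\C^\times)^2$ a \emph{torsion point} if both coordinates are roots of unity. Beukers and Smyth \cite{BS} proved that a non-zero Laurent polynomial $f(x,y)$ with complex coefficients either vanishes at no more than $22\operatorname{area}(f)$ torsion points, or has a non-constant factor $x^ay^b-\omega$ with $\omega$ a root of unity. Here $\operatorname{area}(f)$ is the area of the Newton polygon. We use this in the following form.

\begin{theorem}\label{thm:BS}
Suppose that $f$ has exponents in $[-1,1]^2$ and vanishes at more than $88$ torsion points. Then $f(\alpha t^a,\beta t^b)$ is identically zero for some $\alpha,\beta\in\C^\times$ and some $(a,b)\in\Z^2\setminus\{0\}$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
We first show that any two of the ellipses are homothetic. Let $x$ and $y$ be the coordinates \eqref{eq:mobius} on the line at infinity attached to $C_i$ and $C_j$. By Lemma \ref{lem:periodic}(1), we may rescale them so that both take roots of unity as values on $V_i\cap V_j$. They are related by a M\"obius transformation $y=\varphi(x)$, whose graph then contains $m-O(\Delta)$ torsion points. By Theorem \ref{thm:BS}, $\varphi(\alpha t^a)=\beta t^b$ identically, and so $\varphi$ permutes $0$ and $\infty$. The two ellipses thus have the same points at infinity, which means that they are homothetic.

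After a linear change of coordinates, $C_i$ is a circle in $\C$ with centre $z_i$ and radius $r_i$. Each $j\neq i$ excludes at most one direction from $U_i$, so $|U\setminus U_i|\le k-1$. Fix $u\in U_i$, and rotate the plane to make $u$ vertical. For $j\neq i$ and $|x|=|y|=1$, the points $z_i+r_ix$ and $z_j+r_jy$ lie on the same vertical line if and only if
\[ f(x,y):=r_i(x+x^{-1})-r_j(y+y^{-1})+2\operatorname{Re}(z_i-z_j)=0. \]
If $f$ vanished on a curve $(\alpha t^a,\beta t^b)$, comparison of coefficients would give $|a|=|b|$, $r_i=r_j$ and $\operatorname{Re}(z_i-z_j)=0$. This is excluded by the definition of $U_i$.

By Lemma \ref{lem:periodic}, the supports of $\mu_i$ and $\mu_j$ are unions of $O(1)$ cosets $x_0H_i$ and $y_0H_j$. Apply Theorem \ref{thm:BS} to $f(x_0x,y_0y)$ for each pair of cosets. It shows that only $O(1)$ vertical lines meet both $\supp\mu_i$ and some other $\supp\mu_j$. By \eqref{eq:sum}, the sum of $\mu_i$ along every other vertical line is zero. So the $H_i$-invariant function $\mu_i+\mu_i\circ\sigma_u$ is supported on $O(1)$ points, and must vanish. Thus $\mu_i$ is a ghost for $U_i$.

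By Lemma \ref{lem:circle}, $U_i$ is regular of some order $h$ with $2h\le\|\mu_i\|$. If $k=1$, then $\|\mu_i\|=N$. If $k\ge2$, all but at most $2(k-1)$ points of $\supp\mu_i$ are private points of $C_i$, and another circle has at least $m$ private points. Hence $\|\mu_i\|\le N$ in this case too.
\end{proof}

\section{Directions that are not regular}\label{sec:gap}
In this section we prove Theorem \ref{thm:introB}, beginning with the construction that attains the bound.

\begin{example}\label{ex:sharp}
Let $m\ge4$, $h=m-1$ and $\zeta=e^{2\pi i/h}$. Choose a transcendental number $\eta$ on the unit circle. Let $\nu$ take the value $1$ at the points $\eta\zeta^j$ and the value $-1$ at the points $\eta^{-1}\zeta^j$. By \eqref{eq:anti}, $\nu$ is a ghost for the $h$ directions $u$ with $a_u^h=1$. Put $w=\eta\zeta-\eta$, and let $U$ consist of these directions and $v=\R w$. Then
\[ \mu=\nu-\tau_w\nu \]
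is a ghost for $U$. Since $a_v=\eta^2\zeta$, the cross-ratio of $v$ and three other directions of $U$ is transcendental. All cross-ratios in a regular set are algebraic, so $U$ is not regular.

The pairs $(y,y+w)$ on the unit circle are $(\eta,\eta\zeta)$ and $(-\eta\zeta,-\eta)$. The first lies in the set $\{\nu=1\}$. The second lies in this set when $h$ is even, and misses $\supp\nu$ when $h$ is odd. So $\mu$ has values in $\{0,\pm1\}$, and its support has $4h-4$ or $4h-2$ points respectively. Hence $n(U)\le2m-4$ for odd $m$, and $n(U)\le2m-3$ for even $m$.
\end{example}

Two $n$-point sets give a ghost with $N\le2n$, so Theorem \ref{thm:introB} follows from the example and the next result.

\begin{theorem}\label{thm:gap}
Let $m$ be sufficiently large, and let $U$ be a set of $m$ directions in $\R^2$ that is not regular. Every ghost for $U$ has $N\ge4m-8$. If $m$ is even, then $N\ge4m-6$.
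\end{theorem}
\begin{proof}
We may assume $N\le4m$, and apply Theorem \ref{thm:structure} with $K=4$. Since $U$ is not regular, $k\ne1$. The inequality $N\ge2k(m-2k+2)$ excludes $k=3,4$. So $k=2$, and the same inequality gives $N\ge4m-8$.

Now let $m$ be even. Take coordinates in which $C_1$ is the unit circle. As $U_1\neq U$, we have $C_2=C_1+w$, where $w$ spans a direction $v\in U$, and $U_1=U_2=U\setminus\{v\}$. The function $\mu_1+\tau_{-w}\mu_2$ is supported on $C_1$. It has vanishing line sums in the directions of $U_1$, because both terms do. It also has vanishing line sums in the direction $v$, because $\mu$ does. Since $U$ is not regular, Lemma \ref{lem:circle} forces this function to be zero. Therefore
\[ \mu=\mu_1-\tau_w\mu_1. \]
Let $O=\supp\mu_1$, and let $c\le2$ be the number of points in $O\cap(O+w)$. Then $N\ge2|O|-2c$.

By Lemma \ref{lem:circle}, $|O|$ is a multiple of $2h$, where $h\ge m-1$. If $|O|\ge2m$, then $N\ge4m-4$. Otherwise $h=m-1$ is odd, and $O$ is the union of two regular $h$-gons. It suffices to show that $c\le1$ in this case.

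Suppose $c=2$. Two distinct chords of the unit circle that equal $w$ as vectors have the form $(p,p+w)$ and $(-p-w,-p)$. Hence $O$ contains both $p$ and $-p$. As $h$ is odd, these points lie on different $h$-gons, and so $O$ is a regular $2h$-gon. The reflection $\sigma_v$ exchanges its vertices $p$ and $p+w$, and therefore preserves it. Then every $\sigma_u$ with $u\in U$ preserves $O$, and $U$ is regular by Lemma \ref{lem:circle}(1). This is a contradiction.
\end{proof}

\section{Ghosts in higher dimensions}\label{sec:higher}
In this section we prove the two parts of Theorem \ref{thm:introC}.

\subsection{Real directions.}
The argument here is elementary. It extends the use of the convex hull in the proof of \cite[Theorem 2.2]{AL}, and the count of regions is that of Shannon \cite{Shannon}.

\begin{theorem}\label{thm:real}
A ghost for $U$ in $\R^d$ has at least as many points as the arrangement of hyperplanes $u^\perp$, $u\in U$, has regions. Consequently $\psi_{\R^d}(m)=2^{d-2}(m-d+2)$ for $m\ge d\ge2$.
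\end{theorem}
\begin{proof}
For $p\in S$, let $\Omega_p$ be the open convex cone of linear forms whose maximum on $S$ is attained only at $p$. It misses each $u^\perp$, since $p$ has a partner in the direction $u$. So each $\Omega_p$ lies in a single region. The union of these cones is dense, so every region contains a non-empty one. This proves the first claim.

If $U$ spans $\R^d$, start with $d$ independent directions, which give $2^d$ regions. Each further hyperplane is cut by the first $d$ into at least $2^{d-1}$ pieces, and so adds at least $2^{d-1}$ regions. Hence $2n(U)\ge2^{d-1}(m-d+2)$. For equality, take a regular $2(m-d+2)$-gon with alternating signs, and double it along $d-2$ directions complementary to its plane.
\end{proof}

For directions in general position the number of regions has order $m^{d-1}$. We now show that rationality gains another factor of $m$.

\subsection{Rational directions.}
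\begin{theorem}\label{thm:lattice}
For every $d\ge2$ there is $c_d>0$ such that every ghost for a set $U$ of rational directions in $\R^d$ has $N\ge2c_d\,b(U)$.
\end{theorem}

As in the planar proof of Alpers \cite{Alpers}, we balance the directions modulo $2$, locate a moment that is $2$-adically largest, and use it to exhibit an invertible matrix of moments. Fix an extension $|\cdot|_2$ of the $2$-adic absolute value to $\C$, and let $\Z_{(2)}$ be the ring of rationals with odd denominator. We may assume $b(U)>0$.

\begin{lemma}\label{lem:frame}
There are a basis $e_1,\dots,e_d$ of $\Q^d$ and subsets $J_1,\dots,J_d$ of $U$ with
\[ |J_1|\cdots|J_d|\ge\frac{d!\,b(U)}{(2^d-1)^d}, \]
such that each direction in $J_i$ is spanned by a vector in $e_i+2\Lambda$, where $\Lambda=\bigoplus_j\Z_{(2)}e_j$.
\end{lemma}
\begin{proof}
Let $\Lambda$ be any $\Z_{(2)}$-lattice of rank $d$ in $\Q^d$. For $u\in U$ choose a generator $v_u$ of $u\cap\Lambda$, and let $\bar u\neq0$ be its class in $\Lambda/2\Lambda$. Call a spanning $d$-element subset $B\subset U$ a \emph{base}, and put
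\[ \Phi(\Lambda)=\sum_{B}\log_2\Big[\Lambda:\bigoplus_{u\in B}\Z_{(2)}v_u\Big], \]
where the sum is over all bases. This is a non-negative integer, and we choose $\Lambda$ to minimize it.

Let $W$ be a subspace of $\Lambda/2\Lambda$, and let $\Lambda'\subset\Lambda$ be its preimage, of index $2^{d-\dim W}$. The module $u\cap\Lambda'$ is generated by $v_u$ if $\bar u\in W$, and by $2v_u$ otherwise. Hence
\[ 0\le\Phi(\Lambda')-\Phi(\Lambda)=\sum_B\big(\dim W-\#\{u\in B:\bar u\in W\}\big). \]
For non-zero $x\in\Lambda/2\Lambda$, let $J_x=\{u:\bar u=x\}$, and let $w_x$ be the average of $|B\cap J_x|$ over all bases. We have shown that
\begin{equation}\label{eq:balanced}
\sum_{x\in W}w_x\le\dim W\quad\text{for every }W,\qquad\text{while}\quad\sum_xw_x=d.
\end{equation}
From now on we consider only those $x$ with $J_x\neq\emptyset$. They span $\Lambda/2\Lambda$, by \eqref{eq:balanced}.

Choose an ordered base uniformly at random. Each of its $d$ entries lies in $J_x$ with probability $w_x/d$, and there are at most $2^d-1$ classes $x$. Subadditivity of entropy gives
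\begin{equation}\label{eq:entropy}
\log\big(d!\,b(U)\big)\le d\log(2^d-1)+\sum_xw_x\log|J_x|.
\end{equation}
Now choose $x_1,\dots,x_d$ in turn, with $x_i$ maximizing $|J_x|$ outside the span of its predecessors. For $t\ge0$, every $x$ with $\log|J_x|>t$ lies in the span of those $x_i$ with $\log|J_{x_i}|>t$. By \eqref{eq:balanced},
\[ \sum_{x:\ \log|J_x|>t}w_x\le\#\{i:\log|J_{x_i}|>t\}. \]
Integration over $t\geq 0$ bounds the last sum in \eqref{eq:entropy} by $\sum_i\log|J_{x_i}|$. Lift the $x_i$ to a basis $e_i$ of $\Lambda$, and put $J_i=J_{x_i}$.
\end{proof}

We use coordinates in this basis, with the usual multi-index notation. Put
\[ M_\alpha=\sum_{s\in S}\mu(s)s^\alpha, \]
and let $r$ be the least degree $|\alpha|$ of a non-zero moment. It exists because polynomials interpolate arbitrary values on $S$. Among the indices of degree $r$ that maximize $|M_\alpha|_2$, let $\alpha$ be the lexicographically largest. Choose $\kappa\ge2$, depending only on $d$, such that $(d-1)\log_2j\le j/2$ for all $j\ge\kappa$.

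\begin{lemma}\label{lem:dominant}
For every $i$ we have $\alpha_i+1\ge|J_i|/\kappa$.
\end{lemma}
\begin{proof}
By symmetry take $i=1$. Write $h=|J_1|$, $\alpha=(l,\alpha')$ and $\xi=(\xi_1,\xi')$. We may assume $h\ge\kappa$ and $l<h$. By Lemmas \ref{lem:moments} and \ref{lem:frame}, the form
\[ F(\xi)=\sum_{|\beta|=r}\frac{M_\beta}{\beta!}\,\xi^\beta=\sum_j\xi_1^jG_j(\xi') \]
is divisible by $Q=\prod_{u\in J_1}(\xi_1-L_u(\xi'))$, where the linear forms $L_u$ have coefficients in $2\Z_{(2)}$.

For $j\ge h$, let $R_j(\xi')$ be the coefficient of $\xi_1^l$ in the remainder of $\xi_1^j$ on division by $Q$. It is a homogeneous polynomial of degree $j-l$ in the $L_u$ with integer coefficients. As a polynomial in $\xi'$, it therefore has coefficients in $2^{j-l}\Z_{(2)}$. The remainder of $F$ is zero, so
\[ G_l=-\sum_{j\ge h}R_jG_j. \]
Compare the coefficients of $(\xi')^{\alpha'}$. By the ultrametric inequality there is an index $\beta=(j,\beta')$ of degree $r$, with $j\ge h$ and $\delta:=\alpha'-\beta'\ge0$, such that
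\[ |M_\alpha|_2\le2^{l-j}\,|\alpha!/\beta!|_2\,|M_\beta|_2. \]

The number $\alpha'!/\beta'!$ is an integer multiple of $\delta!$, and $l+|\delta|=j$. By Legendre's formula, the exponent of $2$ in the multinomial coefficient $j!/(l!\,\delta!)$ is at most $(d-1)\log_2j$. Hence
\[ |\alpha!/\beta!|_2\le|l!\,\delta!/j!|_2\le j^{d-1}. \]
Since $|M_\beta|_2\le|M_\alpha|_2\neq 0$, we get $2^{j-l}\le j^{d-1}$. Thus $l\ge j/2\ge h/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
Consider the square matrix $(M_{\alpha+\beta-\gamma})$, where $\beta$ and $\gamma$ range over the multi-indices between $0$ and $\alpha$. Its entries are $\sum_s\mu(s)s^\beta s^{\alpha-\gamma}$, so its rank is at most $N$. We claim that it is invertible.

A permutation $\pi$ of the indices contributes $\pm\prod_\beta M_{\alpha+\beta-\pi(\beta)}$ to the determinant. If this term is non-zero, then $|\beta|\ge|\pi(\beta)|$ for all $\beta$, by the minimality of $r$. Equality must then hold throughout. So every factor has degree $r$, and absolute value at most $|M_\alpha|_2$. If $\pi$ is not the identity, some $\beta$ is lexicographically larger than $\pi(\beta)$. By the choice of $\alpha$, the corresponding factor has absolute value less than $|M_\alpha|_2$. The diagonal term is therefore strictly larger than every other term in absolute value, which proves the claim.

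Lemmas \ref{lem:frame} and \ref{lem:dominant} now give
\[ N\ge\prod_{i=1}^d(\alpha_i+1)\ge\frac{d!}{\kappa^d(2^d-1)^d}\,b(U).\qedhere \]
\end{proof}

\end{document}
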